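\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dW}[1]{d_{\mathrm{W}_{#1}}}
\newcommand{\rep}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Wasserstein distance error bounds for the multivariate normal approximation of the maximum likelihood estimator}
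\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first-order behaviour of the $p$-Wasserstein distance between the standardised maximum likelihood estimator (MLE) and its normal limit, for every $p\geq1$ and every dimension $d$. Under local conditions on the log-likelihood, the $p$-th power of the distance is asymptotically the sum of $(\Gamma_p/\sqrt n)^p$ and a tail term, which is exponentially small under mild global conditions. The constant $\Gamma_p$ is the value of a variational problem, which we solve for $p=2$. The score may have a continuous, discrete or lattice distribution. We also prove a finite-sample bound of order $d/\sqrt n$ and show that this order is optimal; the bound of Anastasiou and Gaunt grows exponentially with $d$. Applied to sums of random vectors, our limit theorem confirms a conjecture of Bonis for $p=2$ and disproves it for $p>2$.
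\end{abstract}

\noindent\textbf{Keywords:} Maximum likelihood estimation; multivariate normal approximation; Wasserstein distance; asymptotic constant; lattice distribution

\noindent\textbf{AMS 2020 Subject Classification:} Primary 60F05; 62E17; 62F12

\section{Introduction}

The normal approximation of the maximum likelihood estimator (MLE) is used whenever a standard error is computed from the Fisher information, so one would like to know the size of its error. Let $\hat\theta_n$ be the MLE of $\theta_0\in\R^d$ from $n$ independent and identically distributed (i.i.d.) observations, and write
\[
W=\sqrt n\,[I(\theta_0)]^{1/2}(\hat\theta_n-\theta_0),\qquad Z\sim\mathrm{MVN}(0,I_d).
\]
This paper concerns the $p$-Wasserstein distance $\dW p(W,Z)$.

Error bounds of order $n^{-1/2}$ were given for $d=1$ by \cite{ar17} in the bounded Wasserstein metric and by \cite{p17} in the Kolmogorov metric, and for general $d$ by \cite{a18} for smooth test functions. Anastasiou and Gaunt \cite[Theorems 3.1 and 3.3]{ag} then obtained bounds on $\dW p(W,Z)$. Their bounds contain moments of the MLE itself and need monotone dominating functions for the third derivatives of the log-likelihood. They also contain a sum over $2^d$ points, which leads to the order $d^42^d$ in the dimension. For MLEs without a closed form, \cite{ag} passes to the weaker bounded Wasserstein metric.

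Bachoc and Fathi \cite{bf} removed the moments of the estimator for general M-estimators. They took $p=1$, a compact parameter space and exponential concentration conditions, and lost a power of $\log n$. Shao and Zhang \cite{sz} obtained the order $d^{9/4}n^{-1/2}$ in the convex distance. Sub-Gaussian tails and entropic normality of the MLE were recently studied in \cite{bd}. The role of the ratio $d^2/n$ in stochastic expansions of the MLE is known from \cite{portnoy,spok}.

In this paper, we find the optimal dependence on the dimension and the exact leading constant. Theorem \ref{thm:finite} is a finite-sample bound that needs neither monotonicity nor a closed form for the MLE. It gives
\[
\dW p(W,Z)\leq C\,d/\sqrt n
\]
under dimension-free assumptions (Corollary \ref{cor:dim}), and this order is attained. Our main result, Theorem \ref{thm:exact}, states that under purely local conditions
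\[
\dW p(W,Z)^p=\frac{\Gamma_p^p}{n^{p/2}}+\tau^p+o\big(n^{-p/2}+\tau^p\big).
\]
Here $\tau^p$ is the contribution to $\E|W|^p$ of the event that the MLE lies outside a fixed neighbourhood of $\theta_0$. Thus the rate $n^{-1/2}$ holds if and only if $\tau=\mathcal O(n^{-1/2})$. When $\tau$ is negligible, as is usual, $\sqrt n\,\dW p(W,Z)\to\Gamma_p$. The constant $\Gamma_2^2$ is the sum of a bias term, a skewness term and a lattice term.

To the best of our knowledge, the limit is new in this generality even for sums of i.i.d.\ random vectors. For sums in dimension one it was found by Esseen \cite{esseen} for $p=1$ and by Rio \cite{rio} for $1<p\leq2$; see \cite{bobkov} for expansions under Cram\'er's condition. In higher dimensions, Davie \cite{davie} constructed couplings of Cornish--Fisher type for sums under smoothness and moment conditions, and the smooth case of our result for sums is close to that work. Zhai \cite{zhai} gave a lower bound for lattice summands. Bonis \cite{bonis24} gave an asymptotic upper bound for $p\geq2$ when the summands have an absolutely continuous component. He conjectured that it is optimal, and left the discrete cases open. We find the limit for every distribution with $p+2$ moments. The constant of \cite{bonis24} turns out to be correct for $p=2$ and, in general, too large for $p>2$.

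Section \ref{sec2} contains the regularity conditions and the results that we quote. The main results are stated and proved in Section \ref{sec3}, and Section \ref{sec4} gives examples. The proof of the underlying limit theorem for second-order statistics occupies Appendix \ref{appa}.

\section{Setting}\label{sec2}

\subsection{Regularity conditions}

Let $X_1,\ldots,X_n$ be i.i.d.\ with density (or mass) function $f(x|\theta_0)$, where $\theta_0$ is interior to $\Theta\subset\R^d$ and the Fisher information matrix $I(\theta_0)$ is finite and positive definite. We assume that the likelihood attains its maximum almost surely, and let $\hat\theta_n$ be any measurable maximiser. We work with the standardised parameter $u=[I(\theta_0)]^{1/2}(\theta-\theta_0)$, which ranges over a set $\UU$, and put
\[
\lambda(u;x)=\log\frac{f(x\,|\,\theta_0+[I(\theta_0)]^{-1/2}u)}{f(x|\theta_0)},\qquad
\Lambda(u)=\sum_{i=1}^n\lambda(u;X_i),\qquad \rho(u)=\E e^{\lambda(u;X_1)/2}.
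\]
The function $\rho$ is the Hellinger affinity, and $\E e^{\lambda(u;X_1)}\leq1$. The vector $\hat u=W/\sqrt n$ maximises $\Lambda$.

We write $|\cdot|$ for the Euclidean norm and $\BB_r=\{u:|u|\leq r\}$. For matrices and 3-tensors, $\|\cdot\|$ is the norm as a multilinear form and $\|\cdot\|_F$ is the Frobenius norm. The $L^p$ norm of $|Y|$, or of $\|Y\|$, is $\|Y\|_p$. For a 3-tensor $T$, the vectors $T[z,z]$ and $\tr T$ have coordinates $\sum_{j,k}T_{ijk}z_jz_k$ and $\sum_jT_{ijj}$.

Fix $p\geq1$. We assume the following for some $r>0$, $q>p$ and $0<c\leq1/8$.
\begin{itemize}
\item[(R1)] $\BB_{2r}\subset\UU$, and $\lambda(\cdot\,;X_1)$ is almost surely three times continuously differentiable on $\BB_{2r}$. The variables $\xi_i=\nabla\lambda(0;X_i)$ and $\eta_i=\nabla^2\lambda(0;X_i)+I_d$ are centred, and $\E[\xi_1\xi_1^\intercal]=I_d$.
\item[(R2)] $\eta_1\in L^{\max(q,2)}$ and $M(X_1)\in L^q$, where $M(x)=\sup_{|u|\leq2r}\|\nabla^3\lambda(u;x)\|$.
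\item[(R3)] $\rho(u)\leq e^{-c|u|^2}$ for $u\in\BB_{2r}$.
\end{itemize}

\begin{remark}
Condition (R3) only serves to name the constant $c$. Indeed, $2-2\rho(u)\geq\E(e^{\lambda(u;X_1)/2}-1)^2$, so (R1) and Fatou's lemma give $\liminf_{u\to0}(1-\rho(u))/|u|^2\geq1/8$. Hence (R3) holds for any $c<1/8$ once $r$ is small enough.
\end{remark}

\subsection{Probability metrics}

The $p$-Wasserstein distance is $\dW p(Y,Y')=\inf\|Y-Y'\|_p$, where the infimum runs over all couplings and is attained. We enlarge probability spaces and glue couplings without comment. Optimal couplings can be chosen measurably in a parameter \cite[Corollary 5.22]{villani}. If $Y$ and $Y'$ have laws $\mu$ and $\mu'$, then \cite[Theorem 6.15]{villani}
\begin{equation}\label{wtv}
\dW p(Y,Y')^p\leq2^{p-1}\int|x|^p\,|\mu-\mu'|(\mathrm{d}x).
\end{equation}
We write $\gamma$ both for the law of $Z$ and for its density. A vector field $\psi\in L^1(\gamma)$ is called \emph{divergence-free} if $\int\psi\cdot\nabla\varphi\dd\gamma=0$ for all $\varphi\in C_c^\infty(\R^d)$.

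\subsection{Two results from the literature}

The first result sharpens the bound of Bonis \cite{bonis20} that was used in \cite{ag}. We need it only for Theorem \ref{thm:finite}.

\begin{theorem}[Fang, Su, Wang and Wang {\cite[Corollary 2.2 and Proposition 3.1]{fsww}}]\label{thm:fang}
Let $S=n^{-1/2}\sum_{i=1}^n\xi_i$, where the $\xi_i$ are i.i.d.\ and centred with covariance matrix $I_d$. Then $\dW2(S,Z)\leq4\sqrt2\,\|\xi_1\|_4^2/\sqrt n$. For $p\geq2$, $\sqrt n\,\dW p(S,Z)$ is at most a constant depending only on $p$ times $(\E|\xi_1|^4)^{1/2}+(\E|\xi_1|^{p+2})^{1/p}$.
\end{theorem}

Put $\bar p=\max(p,2)$. As $\|\xi_1\|_{\bar p+2}\geq1$, it follows that for all $p\geq1$
\begin{equation}\label{clt}
\dW p(S,Z)\leq C_p\|\xi_1\|_{\bar p+2}^2/\sqrt n,\qquad\text{with $C_p=4\sqrt2$ for $p\leq2$.}
\end{equation}

\begin{theorem}[Superposition principle {\cite[Theorem 3.4]{ac}}]\label{thm:super}
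Let $(\mu_t)_{0\leq t\leq1}$ be a weakly continuous family of probability measures on $\R^d$, and let $y_t(x)$ be a Borel vector field with $\int_0^1\int|y_t|\dd\mu_t\dd t<\infty$. Suppose that $\frac{\mathrm d}{\mathrm dt}\int\varphi\dd\mu_t=\int y_t\cdot\nabla\varphi\dd\mu_t$ in the sense of distributions, for all $\varphi\in C_c^\infty(\R^d)$. Then there is a process with $Y_t\sim\mu_t$ and $Y_t=Y_0+\int_0^ty_s(Y_s)\dd s$ for all $t\in[0,1]$.
\end{theorem}

\section{Main results and proofs}\label{sec3}

We use the following notation:
\begin{gather*}
S=\frac1{\sqrt n}\sum_{i=1}^n\xi_i,\qquad H=\frac1{\sqrt n}\sum_{i=1}^n\eta_i,\qquad M_n=\sup_{|u|\leq2r}\Big\|\frac1n\nabla^3\Lambda(u)\Big\|,\\
h=\|H\|_q,\qquad m=\|M_n\|_q,\qquad E=\{|\hat u|\leq r\},\qquad \tau=\|W\one_{E^c}\|_p.
\end{gather*}
By (R2) and the Marcinkiewicz--Zygmund inequality, $h$ and $m$ are bounded in $n$. We begin with the finite-sample bound.

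\begin{theorem}\label{thm:finite}
Assume (R1)--(R3) and $\xi_1\in L^{\bar p+2}$. Put
\[
w^2=\frac{d+2}{c}\bigg(\frac{pq}{q-p}+\log\frac{1+h/\sqrt n+2rm}{2c}\bigg).
\]
Then, for all $n\geq1$,
\begin{equation}\label{finite}
\dW p(W,Z)\leq\frac1{\sqrt n}\bigg(C_p\|\xi_1\|_{\bar p+2}^2+hw+\frac{mw^2}2+\frac{d+2p}{4r}\bigg)+2\tau,
\end{equation}
with $C_p$ as in \eqref{clt}. Conversely, $\tau\leq2\dW p(W,Z)+(d+2p)/(r\sqrt n)$.
\end{theorem}

The converse shows that $\tau$ cannot be omitted. It is controlled by the next result, in which $\mathrm{Lip}_R(x)$ denotes the Lipschitz constant of $\lambda(\cdot\,;x)$ on $\UU\cap\BB_R$.

\begin{proposition}\label{prop:tail}
Suppose that $\UU$ is convex, that $\BB_{2r}\subset\UU$, and that $\rho(u)\leq(1+|u|^2)^{-c_0}$ on $\UU$ for some $c_0>0$. Suppose that, for some $A\geq1$ and $k\geq0$, either
\begin{itemize}
\item[(a)] $\lambda(\cdot\,;X_1)$ is almost surely concave and $\E\,\mathrm{Lip}_{2r}(X_1)\leq A$, or
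\item[(b)] $\E\,\mathrm{Lip}_R(X_1)\leq A(1+R)^k$ for all $R>0$.
\end{itemize}
Then $\tau^p\leq CAn^{1+p/2}e^{-n/(Cd)}$ for $n\geq Cd$, where $C$ depends only on $p,r,c_0,k$.
\end{proposition}

Since $n/d\geq\sqrt n$ when $n\geq d^2$, the two results combine as follows.

\begin{corollary}\label{cor:dim}
Assume the hypotheses of Theorem \ref{thm:finite} and Proposition \ref{prop:tail}, with
\[
\|\xi_1\|_{\bar p+2}\leq K\sqrt d,\qquad h\leq K\sqrt d,\qquad m\leq K,\qquad A\leq Kd^K.
\]
Then $\dW p(W,Z)\leq Cd/\sqrt n$ for $n\geq Cd^2$, where $C$ depends only on $p,q,r,c,c_0,k,K$.
\end{corollary}

We now describe the exact constant. Writing $\xi=\xi_1$ and $\eta=\eta_1$, and using subscripts for coordinates, define
\[
\kappa_{ijk}=\E[\xi_i\xi_j\xi_k],\qquad b_{ijk}=\E[\eta_{ij}\xi_k],\qquad J=b+\tfrac12\E\nabla^3\lambda(0;X_1),\qquad v(z)=\tfrac16\big(\kappa[z,z]-\tr\kappa\big).
\]
Let $N$ be a centred Gaussian matrix, independent of $Z$, with the covariance of the matrix $(\eta_{ij}-\sum_kb_{ijk}\xi_k)_{i,j}$. This is the part of the Hessian that is uncorrelated with the score. For $d=1$ its variance is the square of Efron's statistical curvature \cite{efron}. Put
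\begin{equation}\label{Vdef}
V=v(Z)+J[Z,Z]+NZ.
\end{equation}

Let $G$ be the smallest closed subgroup of $\R^d$ that contains $\xi_1-\xi_2$ almost surely. As $G$ spans $\R^d$, we have $G=G_0\oplus\LL$, where $G_0$ is a subspace and $\LL$ is a lattice of full rank in $G_0^\perp$. Let $\Pi$ be the projection of $\R^d$ onto the flat torus $\TT=\R^d/G$. In the non-lattice case $G=\R^d$, this torus is a single point. Let $U$ be uniform on a fundamental parallelepiped $Q\subset G_0^\perp$ of $\LL$ centred at the origin, and let $\rep\alpha\in Q$ denote the representative of $\alpha\in\TT$.

An integrable random vector $D$, defined jointly with $(Z,N)$ on some probability space, is called \emph{admissible} if
\begin{itemize}
\item[(D1)] $\E[D\cdot\nabla\varphi(Z)]=0$ for all $\varphi\in C_c^\infty(\R^d)$;
\item[(D2)] $\Pi D$ is uniformly distributed on $\TT$ and independent of $Z$.
\end{itemize}
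An independent copy of $U$ is an example. Define
\begin{equation}\label{Gamma}
\Gamma_p=\inf\big\{\|V-D\|_p:\ D\text{ admissible}\big\}.
\end{equation}
Informally, $V/\sqrt n$ is the first-order displacement from $Z$ to $W$. Condition (D1) lets us subtract any motion that preserves $\gamma$, and (D2) records that $S$ is confined to a coset of $G/\sqrt n$.

\begin{theorem}\label{thm:exact}
Let $p\geq1$ and assume (R1)--(R3). Then $\xi_1\in L^{p+2}$ and, as $n\to\infty$,
\begin{equation}\label{exact}
\dW p(W,Z)^p=\frac{\Gamma_p^p}{n^{p/2}}+\tau^p+o\big(n^{-p/2}+\tau^p\big),
\end{equation}
where both sides are infinite if $\tau$ is. In particular,
\[
\lim_{n\to\infty}\sqrt n\,\dW p(W,Z)=\Gamma_p
\]
if and only if $\tau=o(n^{-1/2})$. This holds under the hypotheses of Proposition \ref{prop:tail}, and also if $\limsup_n\E|W|^s<\infty$ for some $s>2p$.
\end{theorem}

To evaluate $\Gamma_p$, let $\beta=\tr J$, let $T$ be the symmetrisation of the tensor $\kappa/6+J$, and put $V_*(z)=\beta+T[z,z]-\tr T$.

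\begin{proposition}\label{prop:eval}
\textbf{(1)} Let $\omega(z)$ be the squared 2-Wasserstein distance on $\TT$ between the law of $\Pi(Nz)$ and the uniform law. Then
\begin{equation}\label{gamma2}
\Gamma_2^2=|\beta|^2+2\|T\|_F^2+\E\,\omega(Z).
\end{equation}
The last term vanishes if $G=\R^d$. If $N=0$, it equals $\E\,\mathrm{dist}(U,G)^2$, the second moment of the uniform law on the Voronoi cell of $\LL$.

\noindent\textbf{(2)} If $G=\R^d$, then $\Gamma_p=\inf\{\|V_*(Z)-\psi(Z)\|_p:\psi\text{ divergence-free}\}$.

\noindent\textbf{(3)} Let $d=1$. If $G=\R$ or $N=0$, then $\Gamma_p=\|\beta+T(Z^2-1)+U\|_p$, with $U$ independent of $Z$ (and $U=0$ when $G=\R$). If $G=\delta\mathbb Z$ and $\mathrm{Var}(N)=\sigma^2$, then
\begin{equation}\label{circle}
\E\,\omega(Z)=\frac{\delta^2}{2\pi^2}\sum_{j=1}^\infty\frac1{j^2\sqrt{1+8\pi^2j^2\sigma^2/\delta^2}}.
\end{equation}
\end{proposition}

Theorem \ref{thm:exact} is deduced from the following result, which makes no reference to a likelihood. In its statement, $v$ and $G$ are defined from $\xi_1$ as above.

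\begin{theorem}\label{thm:general}
Let $p\geq1$. Let $(\xi_i,\zeta_i)$ be i.i.d.\ centred random vectors in $\R^d\times\R^k$ with
\[
\E[\xi_1\xi_1^\intercal]=I_d,\qquad\E[\zeta_1\xi_1^\intercal]=0,\qquad\xi_1\in L^{p+2},\qquad\zeta_1\in L^2.
\]
Put $S_n=n^{-1/2}\sum_{i\leq n}\xi_i$ and $N_n=n^{-1/2}\sum_{i\leq n}\zeta_i$. Let $N$ be a centred Gaussian vector with the covariance of $\zeta_1$, independent of $Z$. Suppose that $W_n=S_n+R_n/\sqrt n$, where $|R_n|^p$ is uniformly integrable and $R_n-g(S_n,N_n)\to0$ in probability for a polynomial map $g$. Then $\sqrt n\,\dW p(W_n,Z)$ converges to the infimum \eqref{Gamma} with $V=v(Z)+g(Z,N)$. The same holds along subsequences.
\end{theorem}

\begin{remark}
\textbf{(1)} The bounds of \cite{ag} need $\max(4,p+2)$ moments of the score and $2p$ moments of the Hessian. Theorem \ref{thm:exact} assumes no moment of the score beyond the second, and $\max(q,2)$ moments of the Hessian for any $q>p$. Our condition on the third derivatives is local and does not involve the MLE, but it is not formally implied by the condition of \cite{ag}. The order $d^42^d$ in \cite{ag} refers to entrywise bounds, whereas $h$ and $m$ are operator norms. Converting between the two costs only powers of $d$.

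\noindent\textbf{(2)} Theorem \ref{thm:exact} concerns a fixed model, and we give no rate for the remainder. In Theorem \ref{thm:general} no rate can depend on moment bounds alone. Indeed, smoothing symmetric Bernoulli summands by an arbitrarily small Gaussian changes the limit from $\|U\|_p$ to $0$, while for fixed $n$ the distance changes continuously.
\end{remark}

The proofs start from a moment bound. The use of the affinity to control the MLE goes back to \cite{ih}; see also \cite{gs}.

\begin{lemma}\label{lem:mom}
Under (R1)--(R3), for all $s\geq1$ and $n\geq1$,
\[
\big\||W|^2\one_E\big\|_s\leq\frac{d+2}c\bigg(s+\log\frac{1+h/\sqrt n+2rm}{2c}\bigg).
\]
\end{lemma}

\begin{proof}
If $r^2n<4d$, the claim follows from $|W|^2\one_E\leq r^2n$. So let $r^2n\geq4d$, and put
\[
Y=1+\frac{\|H\|}{\sqrt n}+2rM_n,\qquad
\mathcal I=\Big(\frac c{2\pi}\Big)^{d/2}\int_{|x|\leq2r\sqrt n}\exp\Big\{\frac12\Lambda\Big(\frac x{\sqrt n}\Big)+\frac c2|x|^2\Big\}\dd x.
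\]
By (R3), $\E\mathcal I\leq1$. On $\BB_{2r}$ we have $\|\nabla^2\Lambda\|\leq nY$. On $E$ we have $\Lambda(\hat u)\geq0$ and $\nabla\Lambda(\hat u)=0$, so that $\Lambda((W+y)/\sqrt n)\geq-Y|y|^2/2$ for $|y|\leq r\sqrt n$. Therefore, on $E$,
\[
\mathcal I\geq\Big(\frac c{2\pi}\Big)^{d/2}e^{c|W|^2/2}\int_{|y|\leq r\sqrt n}e^{-Y|y|^2/4}\cosh(cW\cdot y)\dd y\geq\frac12\Big(\frac{2c}Y\Big)^{d/2}e^{c|W|^2/2},
\]
where we used $Yr^2n/2\geq2d$ and $\PP(|Z|^2\leq2d)\geq1/2$. With $\bar Y=1+h/\sqrt n+2rm\geq\E Y$, this gives
\[
c|W|^2\one_E\leq d\log\frac{\bar Y}{2c}+d\log_+\frac Y{\bar Y}+2\log2+2\log_+\mathcal I.
\]
If a non-negative variable has mean at most one, then by Markov's inequality its $\log_+$ is stochastically dominated by a standard exponential variable, whose $L^s$ norm is at most $s$. The claim follows, as $\bar Y/(2c)\geq2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:finite}.} On $E$, a Taylor expansion of the equation $\nabla\Lambda(\hat u)=0$ gives
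\begin{equation}\label{taylor}
\sqrt n\,(W-S)=HW+\int_0^1(1-t)\,\frac1n\nabla^3\Lambda(t\hat u)[W,W]\dd t.
\end{equation}
The norm of the right-hand side is at most $\|H\||W|+M_n|W|^2/2$. H\"older's inequality and Lemma \ref{lem:mom} with $s=pq/(q-p)$ yield
\begin{equation}\label{rem}
\sqrt n\,\|(W-S)\one_E\|_p\leq hw+mw^2/2.
\end{equation}
Couple $Z$ with the sample so that $\|S-Z\|_p=\dW p(S,Z)$. We have
\[
|W-Z|\leq|S-Z|+|W-S|\one_E+(|W|+|Z|)\one_{E^c}.
\]
Since $|W|>r\sqrt n$ on $E^c$ and $(x-a)_+\leq x^2/(4a)$ for $a>0$, we also have $|Z|\one_{E^c}\leq|W|\one_{E^c}+|Z|^2/(4r\sqrt n)$. Now \eqref{finite} follows from \eqref{clt}, \eqref{rem} and $\||Z|^2\|_p\leq d+2p$. For the converse, in any coupling,
\[
|W|\one_{E^c}\leq2\big(|W|-r\sqrt n/2\big)_+\leq2|W-Z|+|Z|^2/(r\sqrt n).\eqno\Box
\]

\noindent\emph{Proof of Proposition \ref{prop:tail}.} Let $R\geq r$ and $0<\delta\leq r/4$, and suppose that $R<|\hat u|\leq2R$. Consider the set
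\[
\mathcal L=\{u\in\UU:\ R/4\leq|u|\leq2R,\ \Lambda(u)\geq-1\}.
\]
In case (a), if $\sum_i\mathrm{Lip}_{2r}(X_i)\leq1/\delta$, then $\Lambda\geq-2$ on $\BB_{2\delta}$. By concavity, $\mathcal L$ then contains $\hat u/2+\BB_\delta$. In case (b), the ball $(1-\delta/r)\hat u+\BB_\delta$ lies in $\UU$ by convexity, and is within distance $3R\delta/r$ of $\hat u$. It therefore lies in $\mathcal L$ if $\sum_i\mathrm{Lip}_{2R}(X_i)\leq r/(3R\delta)$.

By Markov's inequality, in both cases $\mathcal L$ contains a ball of radius $\delta$ outside an event of probability at most $CAn(1+R)^{k+1}\delta$. As $\PP(\Lambda(u)\geq-1)\leq e^{1/2}\rho(u)^n$, the expected volume of $\mathcal L$ is at most $2(1+R^2/16)^{-c_0n}$ times the volume of $\BB_{2R}$. Hence
\[
\PP(R<|\hat u|\leq2R)\leq CAn(1+R)^{k+1}\delta+2(2R/\delta)^d(1+R^2/16)^{-c_0n}.
\]
Take $\delta=2Ry$ with $y=(1+R^2/16)^{-c_0n/(2d)}$. If $n\geq Cd$, then $\delta\leq r/4$ for all $R\geq r$, and the right-hand side is at most $CAn(1+R)^{k+2}y$. Multiply by $(2R\sqrt n)^p$ and sum over $R=2^jr$, $j\geq0$. \hfill$\Box$

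\medskip

\noindent\emph{Proof of Theorem \ref{thm:exact}.} We first show that $\xi_1\in L^{p+2}$. Let $e$ be a unit vector, let $y$ be large and put $t=y^{-1}\log^2y$. If $e\cdot\xi_1>y$, $\|\nabla^2\lambda(0;X_1)\|\leq t^{-2}$ and $M(X_1)\leq t^{-3}$, then Taylor's formula gives $\lambda(te;X_1)\geq\log^2y-1$. Since $\E e^{\lambda(te;X_1)}\leq1$, condition (R2) yields
\[
\PP(e\cdot\xi_1>y)\leq e^{1-\log^2y}+Ct^{2\max(q,2)}+Ct^{3q}.
\]
Both exponents of $t$ exceed $p+2$, which proves the claim.

Let $W'=W\one_E+S\one_{E^c}$ and $R_n=\sqrt n(W'-S)$. By \eqref{taylor} and Lemma \ref{lem:mom}, $R_n$ is bounded in $L^{p'}$ for each $p'<q$, so $|R_n|^p$ is uniformly integrable. We compare $W$ with $W'$. For any coupling of $Z$ with the sample,
\[
\E|W-Z|^p=\E|W'-Z|^p+\|(W-Z)\one_{E^c}\|_p^p-\|(S-Z)\one_{E^c}\|_p^p.
\]
For $Y=Z$ and for $Y=S$ we have
\begin{equation}\label{small}
\|Y\one_{E^c}\|_p\leq n^{1/4}\PP(E^c)^{1/p}+\|(|Y|-n^{1/4})_+\|_p=o(\tau+n^{-1/2}).
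\end{equation}
Here we used $\PP(E^c)^{1/p}\leq\tau/(r\sqrt n)$. For $Y=S$ we also used Proposition \ref{prop:couple} with $g=0$, by which $S$ is within $o(n^{-1/2})$ in $L^p$ of a sequence that is bounded in every $L^s$. The estimate \eqref{small} does not depend on the coupling, so
\begin{equation}\label{split}
\dW p(W,Z)^p=\dW p(W',Z)^p+\tau^p+o(n^{-p/2}+\tau^p).
\end{equation}

Along a subsequence on which $\PP(E^c)$ is bounded away from zero, $\tau\to\infty$ while $\dW p(W',Z)$ is bounded, and \eqref{exact} follows. It remains to treat subsequences on which $\PP(E^c)\to0$. Then $W$ is tight, $\hat u\to0$ and $W-S\to0$ in probability. By (R1), (R2) and the law of large numbers, $n^{-1}\nabla^3\Lambda(t\hat u)\to\E\nabla^3\lambda(0;X_1)$ in probability, uniformly in $t\in[0,1]$.

Write $H_{ij}=\sum_kb_{ijk}S_k+(N_n)_{ij}$. Then $N_n$ is a normalised sum of i.i.d.\ centred, square-integrable matrices that are uncorrelated with the score. By \eqref{taylor}, $R_n-J[S,S]-N_nS\to0$ in probability. Theorem \ref{thm:general} now gives $\sqrt n\,\dW p(W',Z)\to\Gamma_p$, and \eqref{split} gives \eqref{exact}. The last assertion follows from $\tau^p\leq(r\sqrt n)^{p-s}\E|W|^s$. \hfill$\Box$

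\medskip

\noindent\emph{Proof of Proposition \ref{prop:eval}.} With $T'=\kappa/6+J$, we have $V=\bar V(Z)+NZ$, where $\bar V(z)=\beta+T'[z,z]-\tr T'$. Gaussian integration by parts gives
\[
\E[\bar V(Z)\cdot\nabla\varphi(Z)]=\beta\cdot\E\nabla\varphi(Z)+\sum_{i,j,k}T'_{ijk}\,\E\,\partial_{ijk}\varphi(Z).
\]
Only the symmetrisation of $T'$ enters, so $\bar V-V_*$ is divergence-free. Adding a divergence-free function of $Z$ to $D$ preserves admissibility. We may therefore take $V=V_*(Z)+NZ$. For admissible $D$, the field $\psi(z)=\E[D\,|\,Z=z]$ is divergence-free. Put $D^0=D-\psi(Z)$.

\textbf{(1)} We have $\|V-D\|_2^2=\|V_*(Z)-\psi(Z)\|_2^2+\|NZ-D^0\|_2^2$. The field $V_*$ is the gradient of a polynomial, so by a cut-off argument it is orthogonal to $\psi$. The first term is thus at least $\|V_*(Z)\|_2^2=|\beta|^2+2\|T\|_F^2$. Given $Z$, the variable $\Pi D^0$ is uniform, so the second term is at least $\E\,\omega(Z)$.

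For equality, lift an optimal coupling on $\TT$ to obtain $D^0$ such that, given $Z=z$, $\Pi D^0$ is uniform and $\E|Nz-D^0|^2=\omega(z)$. Multiplying the pair $(N,D^0)$ by an independent random sign makes $\E[D^0|Z]=0$. Take $D=D^0$.

\textbf{(2)} Condition (D2) is void. Jensen's inequality gives the lower bound, and $D=NZ+\psi(Z)$ gives the upper bound.

\textbf{(3)} For $d=1$, the only divergence-free field is $0$. This settles the case $G=\R$. Let $G=\delta\mathbb Z$ and $N=0$, and condition on $Z$. Choose $a$ so that the convex function $\varphi(y)=|V-y|^p-ay$ takes equal values at $\pm\delta/2$. Then $\varphi(y)\geq\varphi(\rep{\Pi y})$ for all $y$. Given $Z$, both $D$ and $\rep{\Pi D}\sim U$ are centred, so $D=U$ is optimal.

For \eqref{circle}, we may take $\delta=1$. Let $F$ be the distribution function of the symmetric variable $\rep{\Pi(Nz)}$. The distance on the circle between $x,y\in[-\frac12,\frac12]$ is at least $||x|-|y||$, so the monotone coupling on this interval is optimal. Hence
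\[
\omega(z)=\int_0^1\big(F^{-1}(t)-t+\tfrac12\big)^2\dd t=\int_{-1/2}^{1/2}\big(F(x)-x-\tfrac12\big)^2\dd x=\frac1{2\pi^2}\sum_{j=1}^\infty\frac{e^{-4\pi^2j^2\sigma^2z^2}}{j^2}.
\]
The two integrals agree because each is twice the integral of $|t-x-\frac12|$ over the region between the graphs of $F(x)$ and $x+\frac12$. The last step is Parseval's identity. Now integrate with respect to $\gamma$. \hfill$\Box$

\section{Examples}\label{sec4}

\subsection{Canonical exponential families}

In a regular exponential family under canonical parametrisation, $\eta_1=0$ and $\nabla^3\lambda(0;x)=-\kappa$. Thus $N=0$, $\beta=-\tr\kappa/2$ and $T=-\kappa/3$, and
\begin{equation}\label{canon}
\Gamma_2^2=\tfrac14|\tr\kappa|^2+\tfrac29\|\kappa\|_F^2+\E\,\mathrm{dist}(U,G)^2.
\end{equation}
In the next two examples $G=\R^d$. Moreover, $\limsup_n\E|W|^s<\infty$ for every $s$, by the Cauchy--Schwarz inequality and the formula for the negative moments of a gamma variable.

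For the exponential distribution with unknown rate, $\kappa=-2$. Hence, for all $p\geq1$,
\[
\sqrt n\,\dW p(W,Z)\to\tfrac13\|2Z^2+1\|_p.
\]
The limit is $1$ for $p=1$ and $\sqrt{17}/3$ for $p=2$. The bound of \cite{ag} for $p=1$ is about $6.41/\sqrt n$. The simulated distances reported there for $n=10,100,1000$ are $0.351$, $0.100$ and $0.034$, while $n^{-1/2}$ takes the values $0.316$, $0.100$ and $0.032$.

For the normal distribution under canonical parametrisation, the score is an orthogonal image of $(Y,(Y^2-1)/\sqrt2)$ with $Y\sim\mathrm N(0,1)$. Up to permutation of indices, the non-zero entries of $\kappa$ are $\kappa_{112}=\sqrt2$ and $\kappa_{222}=2\sqrt2$. By \eqref{canon},
\[
\sqrt n\,\dW2(W,Z)\to\sqrt{137/18}\approx2.76
\]
for every parameter value. The bound tabulated in \cite{ag} for $\dW1(W,Z)$ is about $2.8\times10^4/\sqrt n$.

\subsection{A curved family with a lattice score}

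Let $X_1=(Y,Y')$ be a pair of independent signs with means $\theta$ and $\sigma\theta^2/2$. Let $\Theta$ be a small closed interval around $\theta_0=0$, so that Proposition \ref{prop:tail}(b) applies. Here $\xi_1=Y$, $\eta_1=\sigma Y'$, $\beta=T=0$ and $G=2\mathbb Z$. By \eqref{circle},
\[
n\,\dW2(W,Z)^2\to\frac2{\pi^2}\sum_{j=1}^\infty\frac1{j^2\sqrt{1+2\pi^2j^2\sigma^2}}.
\]
The limit decreases from $1/3$ to $0$ as $|\sigma|$ increases. Curvature blurs the lattice, and the MLE is then closer to normal than the score is.

\subsection{The multivariate normal distribution under non-canonical parametrisation}

\begin{corollary}
Let $X_1,\ldots,X_n$ be i.i.d.\ $\mathrm{MVN}(\mu,\Sigma)$ vectors in $\R^k$, where $\mu$ and the positive definite matrix $\Sigma$ are unknown. Then
\[
n\,\dW2(W,Z)^2\to\frac{k(k^2+3k+13)}{18}.
\]
In the submodel in which $\Sigma$ is diagonal, the limit is $17k/18$.
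\end{corollary}

For the diagonal model, \cite{ag} proved the bound $56\sqrt{k/n}$ and expected the order $\sqrt k$ to be optimal; the corollary confirms this. For the full model, their bound on $\dW1(W,Z)$ has the factor $k^{13/2}$ and depends on $\Sigma$.

\begin{proof}
An affine change of the data changes $W$ by an orthogonal map, so we take $\mu=0$ and $\Sigma=I_k$. Give the symmetric matrices the Frobenius norm. Then $\xi_i=(X_i,(X_iX_i^\intercal-I_k)/\sqrt2)$ and
\[
W=S-n^{-1/2}\big(0,YY^\intercal/\sqrt2\big),\qquad Y=\sqrt n\bar X\sim\mathrm{MVN}(0,I_k).
\]
Theorem \ref{thm:general} applies with $N=0$, and $V$ has the form \eqref{Vdef}. We have $G=\R^d$, because no non-zero linear functional of $\xi_1$ has atoms. Also $\beta=(0,-I_k/\sqrt2)$, so $|\beta|^2=k/2$. The cubic form of $T$ at $(y,A)$ is
\[
\tfrac16\big(3\sqrt2\,y^\intercal Ay+2\sqrt2\tr A^3\big)-y^\intercal Ay/\sqrt2=\tfrac{\sqrt2}3\tr A^3.
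\]
An orthonormal basis $(E_a)$ of the symmetric matrices satisfies $\sum_aE_aBE_a=\frac12(B^\intercal+(\tr B)I_k)$. Therefore
\[
\tfrac92\|T\|_F^2=\tfrac12\sum_{a,b}\tr\big(E_aE_bE_bE_a+E_aE_bE_aE_b\big)=\tfrac18\big(k(k+1)^2+k(k+3)\big).
\]
For diagonal matrices, $\frac92\|T\|_F^2=k$. Now apply \eqref{gamma2}.
\end{proof}

\subsection{Implicitly defined MLEs}

\begin{corollary}
Consider logistic regression with i.i.d.\ covariates $x_i\sim\mathrm{MVN}(0,I_d)$, where $|\theta_0|\leq R$ and $\Theta=\{|\theta|\leq R+1\}$. For every $p\geq1$, there is a constant $C$, depending only on $p$ and $R$, such that $\dW p(W,Z)\leq Cd/\sqrt n$ for $n\geq Cd^2$.
\end{corollary}

\begin{proof}
We check the hypotheses of Corollary \ref{cor:dim} with $q=2p$. Let $L(t)=\log(1+e^t)$. The eigenvalues of $I(\theta_0)=\E[L''(\theta_0\cdot x_1)x_1x_1^\intercal]$ lie between $1/C$ and $1/4$. So we can take $r=1/C$, and both $|\xi_1|$ and $\mathrm{Lip}_{2r}(X_1)$ are at most $C|x_1|$. The log-likelihood is concave.

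The matrix $-n^{-1}\nabla^2\Lambda(0)$ is the sample covariance matrix of isotropic sub-Gaussian vectors, so $h\leq C(\sqrt d+d/\sqrt n)$ by \cite[Theorem 4.6.1]{versh}. As $L'''$ is bounded, $M_n\leq Cn^{-1}\sup_{|e|=1}\sum_i|e\cdot x_i|^3$. Chevet's inequality \cite[Section 8.7]{versh} and Gaussian concentration then give $m\leq Cn^{-1}(n^{1/3}+\sqrt d)^3$. Finally, for $\theta\in\Theta$,
\[
1-\rho(u)\geq\tfrac18\E\big(L'(\theta\cdot x_1)-L'(\theta_0\cdot x_1)\big)^2\geq|u|^2/C.
\]
The last inequality follows by restricting to the event that the projection of $x_1$ onto the span of $\theta$ and $\theta_0$ has length at most one. This gives both conditions on $\rho$.
\end{proof}

\subsection{Optimality of the dependence on the dimension}

Let $d\geq2$, let $e_1$ be the first coordinate vector, and let $P$ be the projection onto the other coordinates. Let $X_1\sim\mathrm{MVN}(\mu(\theta),I_d)$, where $\mu(\theta)=\theta-\frac12|P\theta|^2e_1$, $\Theta=\R^d$ and $\theta_0=0$. Then $\xi_1=X_1$ and $\eta_1=-(e_1\cdot X_1)P$. The tensor $\nabla^3\lambda$ is non-random and is bounded on $\BB_1$ by an absolute constant. Moreover, $\rho(u)=e^{-|\mu(u)|^2/8}$ and $|u|\leq|\mu(u)|+|\mu(u)|^2/2$. Hence Corollary \ref{cor:dim} applies, through case (b) with $k=3$, with constants that do not depend on $d$.

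On the other hand, $W=S+|PS|^2e_1/(2\sqrt n)$, and $S$ is exactly standard normal. Comparing means for the lower bound, and using $S$ as the coupling for the upper bound, we get
\[
\dW p(W,Z)\geq\dW1(W,Z)=\frac{d-1}{2\sqrt n}\qquad\text{for all $n$, $d$ and $p$.}
\]
So the order $d/\sqrt n$ in Corollary \ref{cor:dim} cannot be improved.

\subsection{Sums of independent random vectors}

\begin{corollary}\label{cor:sums}
Let $p\geq1$, and let $S_n$ be the normalised sum of i.i.d.\ centred vectors $\xi_i\in L^{p+2}$ with covariance matrix $I_d$. Then $\sqrt n\,\dW p(S_n,Z)$ converges to \eqref{Gamma} with $V=v(Z)$. For $p=2$,
\[
n\,\dW2(S_n,Z)^2\to\tfrac1{18}\|\kappa\|_F^2+\E\,\mathrm{dist}(U,G)^2.
\]
For $p\neq2$, the limit can be strictly smaller than $\|v(Z)\|_p$, even if $\xi_1$ has a density.
\end{corollary}

The constant conjectured to be optimal in \cite{bonis24}, for $p\geq2$ and summands with an absolutely continuous component, is $\|v(Z)\|_p$. In that case $G=\R^d$. Since $\|v(Z)\|_2^2=\|\kappa\|_F^2/18$, the conjecture is true for $p=2$, and it is false for every $p>2$. For $d=1$, Proposition \ref{prop:eval}(3) recovers the limits of \cite{esseen,rio}.

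\begin{proof}
The limits follow from Theorem \ref{thm:general} with $g=0$ and from \eqref{gamma2}. For the last claim, let $\xi_1$ have two independent centred standard exponential coordinates, so that $v(z)=\frac13(z_1^2-1,z_2^2-1)$. For $\varphi\in C_c^\infty$ supported in $\{v\neq0\}$, the field $\psi=\gamma^{-1}(\partial_2\varphi,-\partial_1\varphi)$ is divergence-free. Integrating by parts,
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\|v(Z)-t\psi(Z)\|_p^p=\frac{2p(p-2)}3\int\varphi\,|v|^{p-4}v_1v_2\,(z_2-z_1)\dd z.
\]
For $p\neq2$, this is non-zero for a suitable $\varphi$. Now apply Proposition \ref{prop:eval}(2).
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:general}}\label{appa}

We first couple $W_n$ with an explicit, rapidly oscillating function of Gaussian variables. We then solve the transport problem for that function by a two-scale argument, in the spirit of periodic homogenisation \cite{allaire}. All the arguments apply equally along subsequences.

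\subsection{Preliminaries}

Throughout, $\eps=n^{-1/2}$, and $o_{L^p}(\eps)$ denotes a random vector whose $L^p$ norm is $o(\eps)$. Fix a point $x_0$ in the support of $\xi_1$, and put $\alpha_n(x)=\Pi(x/\eps-nx_0)$. We use two elementary facts.

First, if $\chi\in L^1(\R^d)$ and $\varphi$ is bounded and measurable on $\TT$, then
\begin{equation}\label{avg}
\int\chi(x)\varphi(\alpha_n(x))\dd x\to\E\varphi(A)\int\chi(x)\dd x,
\end{equation}
where $A$ is uniform on $\TT$. For continuous $\chi$ with compact support, this follows by splitting $\R^d$ into small period cells, and the general case follows by density. In particular, $(Z,\alpha_n(Z))$ converges in distribution to $(Z,A)$, with $A$ independent of $Z$.

Second, approximation by bounded Lipschitz functions shows that, for $\psi\in L^p(\gamma)$ and standard normal $Z_n'$ and $Z_n''$,
\begin{equation}\label{cont}
Z_n'-Z_n''\to0\text{ in probability}\quad\Longrightarrow\quad\|\psi(Z_n')-\psi(Z_n'')\|_p\to0.
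\end{equation}

The next lemma is a form of the well-known linearisation of Wasserstein distances by negative Sobolev norms; see, for example, \cite{peyre}.

\begin{lemma}\label{lem:lin}
Let $Y_n$ have density $(1+\eps F_n)\gamma+e_n$, where $|F_n(x)|\leq Ce^{C|x|}$ and $\int(1+|x|^p)|e_n(x)|\dd x=o(\eps^p)$. Suppose that $F_n\to F$ weakly in $L^1_{\mathrm{loc}}$, where $F$ is a linear combination of Hermite polynomials of degree three (possibly zero). Then there is a coupling in which $Y_n=Z+\frac\eps3\nabla F(Z)+o_{L^p}(\eps)$.
\end{lemma}

\begin{proof}
The function $(1+\eps F_n)_+\gamma$ differs from the density of $Y_n$ by at most $|e_n|$, so its integral is $1+o(\eps^p)$. Replace the density of $Y_n$ by the normalisation of this function. By \eqref{wtv}, this costs $o(\eps)$ in $\dW p$, and the hypotheses on $F_n$ are preserved. We may thus assume that $e_n=0$.

Let $(O_t)$ be the Ornstein--Uhlenbeck semigroup, and put
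\[
y_n(x)=\int_0^\infty\nabla O_tF_n(x)\dd t=\int_0^\infty\frac{\E\big[ZF_n(e^{-t}x+\sqrt{1-e^{-2t}}Z)\big]}{\sqrt{e^{2t}-1}}\dd t.
\]
Then $|y_n(x)|\leq C'e^{C|x|}$. Since $O_tF=e^{-3t}F$, we have $y_n\to y:=\nabla F/3$ pointwise. As $\int F_n\dd\gamma=0$, we also have $\int y_n\cdot\nabla\varphi\dd\gamma=\int F_n\varphi\dd\gamma$ for $\varphi\in C_c^\infty$.

Let $\varrho_t=1+t\eps F_n$, so that $\varrho_t\geq1-t$. Apply Theorem \ref{thm:super} to $\mu_t=\varrho_t\gamma$ and the field $\eps y_n/\varrho_t$. We obtain a process $(\tilde Y_t)$ with $\tilde Y_0\sim\gamma$, $\tilde Y_1\sim Y_n$ and
\[
\frac{\tilde Y_1-\tilde Y_0}\eps-y(\tilde Y_0)=\int_0^1\Big\{\frac{y_n}{\varrho_t}(\tilde Y_t)-y(\tilde Y_0)\Big\}\dd t.
\]
The $L^p$ norm of the integrand is at most $C(1-t)^{1/p-1}$, which is integrable. It remains to show that this norm tends to zero for each $t<1$. By dominated convergence, $\int|y_n/\varrho_t-y|^p\varrho_t\dd\gamma\to0$. Also $\|y(\tilde Y_t)-y(\tilde Y_0)\|_p\to0$, because $y$ is a polynomial, $\E|\tilde Y_t-\tilde Y_0|=\mathcal O(\eps)$, and all moments of $\tilde Y_t$ are bounded.
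\end{proof}

\subsection{Reduction to a function of Gaussian variables}

Define
\[
V_0(z,\alpha,\nu)=v(z)+g(z,\nu)-\rep{\alpha+\Pi v(z)},\qquad W_n^*=Z+\eps V_0(Z,\alpha_n(Z),N).
\]

\begin{proposition}\label{prop:couple}
Under the hypotheses of Theorem \ref{thm:general}, $\dW p(W_n,W_n^*)=o(\eps)$.
\end{proposition}

\begin{proof}
\emph{Step 1: truncation and smoothing.} Let $\bar\xi_i=\xi_i$ if $|\xi_i|\leq\sqrt n$, and $\bar\xi_i=x_0$ otherwise. For $1\leq s\leq p$,
\[
n\E|\xi_1-\bar\xi_1|^s\leq C\,\E\big[|\xi_1|^{s+2};|\xi_1|>\sqrt n\big]\to0.
\]
Rosenthal's inequality for non-negative summands therefore gives $\|\sum_i(\xi_i-\bar\xi_i)\|_p\to0$. Similarly, $\E\bar\xi_1=o(\eps^2)$, $\mathrm{Cov}(\bar\xi_1)=I_d+o(\eps)$, and the third moments of $\bar\xi_1$ converge to $\kappa$. By dominated convergence,
\begin{equation}\label{lyap}
\eps^{j-2}\E|\bar\xi_1|^j=o(\eps^p)\quad\text{for }j>p+2,\qquad\text{and hence}\qquad\eps^{j-2}\E|\bar\xi_1|^j=o(\eps)\quad\text{for }j\geq4.
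\end{equation}

Let $\Xi$ be an independent symmetric random vector in $G_0$, with a Schwartz density on $G_0$ and a characteristic function $\chi_\Xi$ whose restriction to $G_0$ has compact support. (If $G_0=\{0\}$, then $\Xi=0$.) By scaling, $\|\Xi\|_p$ can be made as small as we please. Put
\[
\bar S_n=\eps\Big(\sum_{i=1}^n\bar\xi_i+\Xi\Big)=S_n+\eps\Xi+o_{L^p}(\eps).
\]
This vector takes values in the coset $G_n=\eps(nx_0+G)$. Give $G_n$ the Lebesgue measure on each translate of $G_0$, multiplied by the volume of $\eps Q$ in $G_0^\perp$.

Let $Q^*$ be a centred fundamental parallelepiped of the dual lattice $\LL^*=\{t\in G_0^\perp:t\cdot\LL\subset2\pi\mathbb Z\}$, and let $\Omega=G_0+Q^*$. Let $p_n$ be the density of $\bar S_n$ on $G_n$. For an integrable function $\Psi$ of the variables above, Fourier inversion on $G_n$ reads
\begin{equation}\label{inv}
p_n(x)\,\E[\Psi\,|\,\bar S_n=x]=(2\pi)^{-d}\int_{\Omega/\eps}e^{-it\cdot x}\,\E\big[\Psi e^{it\cdot\bar S_n}\big]\dd t.
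\end{equation}
We use this when $\Psi$ is a monomial in $\bar S_n$, and when $\Psi=e^{is\cdot N_n}$. In both cases the integrand vanishes outside $\Omega_0/\eps$, where $\Omega_0=\overline\Omega\cap\mathrm{supp}\,\chi_\Xi$ is compact.

The characteristic function of $\xi_1$ has modulus one exactly on $\LL^*$, and $\LL^*\cap\Omega_0=\{0\}$. The characteristic function $\chi_n$ of $\bar\xi_1$ converges to it uniformly, together with two derivatives. Hence there is $c_1>0$ such that, for large $n$,
\begin{equation}\label{gap}
|\chi_n(t)|^2\leq1-c_1|t|^2,\qquad t\in\Omega_0.
\end{equation}

\emph{Step 2: a local expansion.} This step follows the classical method of \cite{br}. Let $\Phi_n(t)=\chi_n(\eps t)^n\chi_\Xi(\eps t)$ be the characteristic function of $\bar S_n$, and let $l=\lfloor p\rfloor+3$. For $|t|\leq\log n$, write
\[
\log\Phi_n(t)=-|t|^2/2+q_n(t)+r_n(t),
\]
where $-|t|^2/2+q_n(t)$ is the Taylor polynomial of degree $l-1$. By Step 1, the coefficients of $q_n$ are those of $-\frac{i\eps}6\,t\cdot\kappa[t,t]$ up to $o(\eps)$.

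In this range, the derivatives of $\log\Phi_n$ of order $j\geq l$ are $\mathcal O(\eps^{j-2}\E|\bar\xi_1|^j+\eps^j)$, which is $o(\eps^p)$ by \eqref{lyap}. Every derivative of $r_n$ is therefore $o(\eps^p)(1+|t|)^l$, and $q_n$ and $r_n$ tend to zero uniformly. It follows that, for every multi-index $a$,
\[
\bigg|\partial^a\bigg(\Phi_n(t)-e^{-|t|^2/2}\sum_{j<l}\frac{q_n(t)^j}{j!}\bigg)\bigg|\leq o(\eps^p)(1+|t|)^{C_a}e^{-|t|^2/2},\qquad|t|\leq\log n.
\]
By \eqref{gap}, the integral of $|\partial^a\Phi_n|$ over the rest of $\Omega/\eps$ is at most $n^{C_a}e^{-c_1\log^2n/4}$ for large $n$. The corresponding integral for the Gaussian term over $|t|>\log n$ is also smaller than any power of $n$.

Define the polynomial $P_n$ by requiring that $P_n\gamma$ have Fourier transform $e^{-|t|^2/2}\sum_{j<l}q_n^j/j!$. Applying \eqref{inv} with monomials $\Psi$, we get, for every $K$,
\begin{equation}\label{local}
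\sup_{x\in G_n}(1+|x|)^K|p_n(x)-P_n(x)\gamma(x)|=o(\eps^p).
\end{equation}
The degree of $P_n$ is bounded, and coefficientwise $P_n=1+\eps F+o(\eps)$, where $F(x)=\frac16x\cdot(\kappa[x,x]-3\tr\kappa)$. This $F$ is a combination of Hermite polynomials of degree three, and $\nabla F=3v$.

\emph{Step 3: decoupling $N_n$.} For real $Y$, we have $1-|\E e^{iY}|^2=\mathrm{Var}(e^{iY})$. The triangle inequality for standard deviations therefore gives
\[
1-|\E e^{i(Y+Y')}|^2\geq\tfrac12\big(1-|\E e^{iY}|^2\big)-\E Y'^2.
\]
Take $Y=\eps t\cdot\bar\xi_1$ and $Y'=\eps s\cdot\zeta_1$. By \eqref{gap},
\[
\big|\E e^{it\cdot\bar S_n+is\cdot N_n}\big|^2\leq\exp\big\{-c_1|t|^2/2+\E(s\cdot\zeta_1)^2\big\},\qquad t\in\Omega/\eps.
\]
By the central limit theorem and dominated convergence, the right-hand side of \eqref{inv} with $\Psi=e^{is\cdot N_n}$ converges to $\gamma(x)\E e^{is\cdot N}$, uniformly in $x$. Dividing by the case $s=0$ and using the tightness of $\bar S_n$, we find that $\E[e^{is\cdot N_n}|\bar S_n]\to\E e^{is\cdot N}$ in probability for each $s$.

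The Gaussian-weighted $L^1$ distance between characteristic functions metrises weak convergence. So the conditional law of $N_n$ given $\bar S_n$ converges weakly, in probability, to the law of $N$. Couple these two laws optimally for the cost $\min(1,|x-y|)$, conditionally on $\bar S_n$. This realises $N$ so that it is independent of $\bar S_n$ and $N_n-N\to0$ in probability.

\emph{Step 4: the coupling.} Let $U$ be independent of everything so far, and put $Y_n=\bar S_n+\eps U$. Its Lebesgue density is $p_n(x-\eps\rep{\alpha_n(x)})$. By \eqref{local}, this has the form required in Lemma \ref{lem:lin}, with
\[
F_n(x)=\frac1\eps\bigg(\frac{(P_n\gamma)(x-\eps\rep{\alpha_n(x)})}{\gamma(x)}-1\bigg)=F(x)+x\cdot\rep{\alpha_n(x)}+o(1)
\]
locally uniformly. By \eqref{avg} and $\E U=0$, we have $F_n\to F$ weakly. We can therefore construct $Z$ with
\[
Y_n=Z+\eps v(Z)+o_{L^p}(\eps).
\]
We take $Z$ conditionally independent of all the other variables given $Y_n$, so that $Z$ and $N$ are independent.

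Now $\Pi U=\alpha_n(Y_n)$, and the distance of this point from $\alpha_n(Z)+\Pi v(Z)$ tends to zero in probability. The map $\rep\cdot$ is bounded and is almost surely continuous at $\Pi U$, whose law is fixed. Hence $U-\rep{\alpha_n(Z)+\Pi v(Z)}\to0$ in $L^p$. Also $R_n-g(Z,N)\to0$ in probability, and so in $L^p$ by uniform integrability. Altogether,
\[
W_n=Y_n-\eps U-\eps\Xi+\eps R_n+o_{L^p}(\eps)=W_n^*-\eps\Xi+o_{L^p}(\eps).
\]
As $\|\Xi\|_p$ is arbitrarily small, the proposition follows.
\end{proof}

It remains to show that $\eps^{-1}\dW p(W_n^*,Z)\to\Gamma_p$. This sequence is bounded, because $\|W_n^*-Z\|_p=\mathcal O(\eps)$.

\subsection{The lower bound}

Let $Z_n'$ be standard normal and optimally coupled with $W_n^*$. Put
\[
U_n=\rep{\alpha_n(Z)+\Pi v(Z)},\qquad D_n=\eps^{-1}(Z_n'-Z)+U_n.
\]
Then $\eps^{-1}\dW p(W_n^*,Z)=\|V-D_n\|_p$, so $D_n$ is bounded in $L^p$. Pass to a subsequence along which the lower limit is attained, $\E|D_n|$ converges, and $(Z,N,D_n)$ converges in distribution to some $(Z,N,D)$. We have $\Pi D_n=\alpha_n(Z_n')+\Pi v(Z)$, and $Z_n'-Z\to0$ in probability. Applying \eqref{avg} to $Z_n'$ shows that $D$ satisfies (D2).

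Let $\varphi\in C^1(\R^d)$ with $|\nabla\varphi|\leq1$, and put
\[
\Delta_n=\eps^{-1}\big(\varphi(Z_n')-\varphi(Z)\big)+\nabla\varphi(Z)\cdot U_n.
\]
Since $Z_n'$ and $Z$ have the same law, \eqref{avg} gives $\E\Delta_n\to0$. Moreover, $|\Delta_n|\leq|D_n|+C$, and $\Delta_n-\nabla\varphi(Z)\cdot D_n\to0$ in probability. Fatou's lemma, applied to $|D_n|+C\pm\Delta_n$, yields
\begin{equation}\label{defect}
\big|\E[D\cdot\nabla\varphi(Z)]\big|\leq\delta:=\lim_n\E|D_n|-\E|D|.
\end{equation}
If $p>1$, then $\delta=0$ by uniform integrability. So $D$ is admissible, and $\lim\|V-D_n\|_p\geq\|V-D\|_p\geq\Gamma_p$.

Now let $p=1$. As $\big||V-D_n|-|D_n|\big|\leq|V|$, we have $\E|V-D_n|\to\E|V-D|+\delta$. Let $\psi(z)=\E[D|Z=z]$, and let $\mathcal D$ be the closed subspace of divergence-free fields in $L^1(\gamma)$. By the Hahn--Banach theorem, the distance from $\psi$ to $\mathcal D$ is the supremum of $\int\psi\cdot y\dd\gamma$ over the fields $y$ with $|y|\leq1$ that annihilate $\mathcal D$.

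Test such a field against $\gamma^{-1}(e_i\partial_j\varphi-e_j\partial_i\varphi)\in\mathcal D$, where $\varphi\in C_c^\infty$ and the $e_i$ are the coordinate vectors. This shows that $y$ is curl-free, so it is the gradient of a 1-Lipschitz function. By mollification and \eqref{defect}, the distance from $\psi$ to $\mathcal D$ is at most $\delta$. For every $\psi'\in\mathcal D$, the vector $D-\psi(Z)+\psi'(Z)$ is admissible. Therefore $\Gamma_1\leq\E|V-D|+\delta$, as required.

\subsection{The upper bound}

Fix an admissible $D\in L^p$, and let $A$ be uniform on $\TT$ and independent of $(Z,N,D)$. Put
\[
\psi(z)=\E[D|Z=z],\qquad B_0=D-\psi(Z)-\rep{A+\Pi v(Z)}.
\]
Then $\psi\in L^p(\gamma)$ is divergence-free, and $V-D=V_0(Z,A,N)-\psi(Z)-B_0$. The vector $B=B_0$ satisfies
\begin{equation}\label{Bcond}
\E[B|Z]=0,\qquad A+\Pi B\text{ is uniform on $\TT$ and independent of }Z.
\end{equation}
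Replace $B_0$ by $\rep{\Pi B_0}$ on the event $\{|B_0|>R\}$, and then subtract the conditional mean given $Z$. The result is bounded, satisfies \eqref{Bcond}, and tends to $B_0$ in $L^p$ as $R\to\infty$. It is therefore enough to prove that, for bounded $B$ satisfying \eqref{Bcond},
\begin{equation}\label{goal}
\limsup_n\eps^{-1}\dW p(W_n^*,Z)\leq\|V_0(Z,A,N)-\psi(Z)-B\|_p.
\end{equation}

\emph{Step 1: realising $B$.} Let $\chi_0,\ldots,\chi_K$ be a smooth partition of unity on $\R^d$ in which $\chi_1,\ldots,\chi_K$ have compact supports. Let $L$ be a random label with $\PP(L=j\,|\,Z,A,N,B)=\chi_j(Z)$. Given $L$, the pair $(A,N)$ keeps its law, $B$ is centred, and $A+\Pi B$ is uniform.

Let $k_j(\alpha,\nu;\cdot)$ be the conditional law of $B$ given $(L,A,N)=(j,\alpha,\nu)$. Given $(Z,N,L)$, draw $B_n$ from $k_L(\alpha_n(Z),N;\cdot)$. We claim that $Z+\eps B_n$ is within $o(\eps)$ of the standard normal law in $\dW p$.

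Let $\bar k_j(\alpha;\cdot)=\E k_j(\alpha,N;\cdot)$, and let $k_j^*(\alpha;\cdot)$ be the conditional law of $B$ given $L=j$ and $A+\Pi B=\alpha$. For measurable $\Psi\geq0$,
\[
\iint\Psi(x,y)\,\bar k_j(\Pi x;\mathrm dy)\dd x=\iint\Psi(x-y,y)\,k_j^*(\Pi x;\mathrm dy)\dd x.
\]
To see this, decompose Lebesgue measure into the uniform law on $Q$ and a Haar measure on $G$. The two sides are then the conditional expectations, given $L=j$, of
\[
\int_G\Psi(\rep A+x,B)\dd x\qquad\text{and}\qquad\int_G\Psi(\rep{A+\Pi B}-B+x,B)\dd x.
\]
These agree, because $\rep{A+\Pi B}-B-\rep A\in G$. After rescaling, the identity shows that $Z+\eps B_n$ has density
\[
\sum_{j=0}^K\int(\chi_j\gamma)(x-\eps y)\,k_j^*(\alpha_n(x);\mathrm dy)=(1+\eps F_n(x))\gamma(x).
\]
Since $B$ is bounded, Taylor's formula gives $|F_n(x)|\leq Ce^{C|x|}$ and, locally uniformly,
\[
F_n(x)=-\sum_{j=0}^K\frac{\nabla(\chi_j\gamma)(x)}{\gamma(x)}\cdot m_j(\alpha_n(x))+o(1),\qquad m_j(\alpha)=\int y\,k_j^*(\alpha;\mathrm dy).
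\]
The mean of $m_j$ over $\TT$ is $\E[B|L=j]=0$, so $F_n\to0$ weakly by \eqref{avg}. By Lemma \ref{lem:lin}, there is a standard normal vector $Z_n'=Z+\eps B_n+o_{L^p}(\eps)$.

\emph{Step 2: realising $\psi$.} Apply Theorem \ref{thm:super} with $\mu_t=\gamma$ and $y_t=\psi$, and glue the resulting process so that $Y_0=Z_n'$. Then $Z_n''=Y_\eps$ is standard normal, and $\|Y_t-Y_0\|_p\leq t\|\psi(Z)\|_p$. By \eqref{cont},
\[
Z_n''=Z_n'+\int_0^\eps\psi(Y_t)\dd t=Z+\eps\big(B_n+\psi(Z)\big)+o_{L^p}(\eps).
\]
Consequently,
\begin{equation}\label{cost}
\eps^{-1}\dW p(W_n^*,Z)\leq\|V_0(Z,\alpha_n(Z),N)-\psi(Z)-B_n\|_p+o(1).
\end{equation}

\emph{Step 3: the cost.} Let $\tilde Z$ be drawn from the conditional law of $Z$ given $L$, conditionally independently of $(Z,A,N,B)$. Testing against product functions and using \eqref{avg} shows that $(Z,L,\alpha_n(Z),N,B_n)$ converges in distribution to $(\tilde Z,L,A,N,B)$.

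The function $V_0$ is almost surely continuous at $(\tilde Z,A,N)$ and is bounded by a polynomial in $(z,\nu)$. The field $\psi$ can be approximated in $L^p(\gamma)$ by bounded continuous fields. So the right-hand side of \eqref{cost} converges to
\[
\|V_0(\tilde Z,A,N)-\psi(\tilde Z)-B\|_p.
\]
Finally, refine the partition so that $\E\chi_0(Z)$ and the diameters of the supports of $\chi_1,\ldots,\chi_K$ tend to zero. Then $\tilde Z-Z\to0$ in probability. By \eqref{cont} and the same properties of $V_0$, the last display tends to the right-hand side of \eqref{goal}. This proves \eqref{goal} and completes the proof of Theorem \ref{thm:general}. \hfill$\Box$

\end{document}
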